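\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\aut}{Aut}

\begin{document}
\title[Commuting open subgroups]{Commuting open subgroups and the Sylow structure of profinite groups with coprime automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pr(H,K)$ be the commuting probability of closed subgroups $H,K$ of a profinite group $G$. Detomi, Guralnick, Morigi and Shumyatsky proved that $G$ is virtually pro-$p$-soluble if $\pr(L,P)>0$, where $p$ is odd, $P$ is a Sylow $p$-subgroup of $G$, and $L$ is a Sylow $2$-subgroup of $G$ (Theorem \ref{t1}) or of the centralizer of a group of coprime automorphisms (Theorem \ref{t3}). We give a short proof. An elementary count shows that $\pr(H,K)>0$ precisely when an open subgroup of $H$ centralizes an open subgroup of $K$ (Proposition \ref{key}), and after that only one simple factor has to be examined. The same count gives short proofs of the three other theorems of their paper (Theorems \ref{t2}, \ref{t4} and \ref{t5}).
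\end{abstract}
\maketitle

\section{Introduction}

Closed subgroups $H$ and $K$ of a profinite group carry normalized Haar measures, and the measure of the set of commuting pairs in $H\times K$ is denoted by $\pr(H,K)$. Detomi, Morigi and Shumyatsky \cite{DMS} found that positivity of this number for a few pairs of Sylow subgroups restricts the whole group.\medskip

\noindent{\bf Theorem A.} {\it If $L$, $P$, $Q$ are Sylow subgroups of a profinite group $G$ for the primes $2$, $3$, $5$ respectively, and $\pr(L,P)\,\pr(L,Q)>0$, then $G$ is virtually prosoluble.}\medskip

Here ``virtually'' refers to the existence of an open subgroup with the stated property. Theorems \ref{t1}--\ref{t5} below are due to Detomi, Guralnick, Morigi and Shumyatsky \cite{DGMS}, and we keep their numbering. The purpose of this note is to prove them more simply. The first one treats the odd primes one at a time.

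\begin{theorem}\label{t1}
Let $p$ be an odd prime. If a Sylow $2$-subgroup $L$ and a Sylow $p$-subgroup $P$ of a profinite group $G$ satisfy $\pr(L,P)>0$, then $G$ is virtually pro-$p$-soluble.
\end{theorem}

In the other four theorems, \emph{$G$ is a profinite group and $A$ is a finite group of coprime automorphisms of $G$}. This means that $A$ acts continuously and that $|A|$ is prime to $|G/N|$ for all $A$-invariant open normal subgroups $N$. For an $A$-invariant subgroup $H$ put $H_A=H\cap C_G(A)$, and let $[H,A]$ be the closed subgroup generated by all $h^{-1}h^\al$ with $h\in H$ and $\al\in A$.

\begin{theorem}\label{t2}
If $L$, $P$, $Q$ are $A$-invariant Sylow subgroups of $G$ for the primes $2$, $3$, $5$ respectively, and $\pr(L_A,P_A)\,\pr(L_A,Q_A)>0$, then $G$ is virtually prosoluble.
\end{theorem}

\begin{theorem}\label{t3}
If $L$, $P$ are $A$-invariant Sylow subgroups of $G$ for the primes $2$ and $p\neq2$ respectively, and $\pr(L_A,P)>0$, then $G$ is virtually pro-$p$-soluble.
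\end{theorem}

A finite group has non-$p$-soluble length at most $1$ (see \cite{KhSh}) if it has a normal series in which one factor is a possibly empty direct product of nonabelian simple groups of order divisible by $p$ and all other factors are $p$-soluble. The same term is applied to inverse limits of such groups.

\begin{theorem}\label{t4}
If $L$, $P$ are $A$-invariant Sylow subgroups of $G$ for the primes $2$ and $p\neq2$ respectively, and $\pr([L,A],[P,A])>0$, then some open normal subgroup of $[G,A]$ has non-$p$-soluble length at most $1$.
\end{theorem}

\begin{theorem}\label{t5}
Let $p$ be any prime. If an $A$-invariant Sylow $p$-subgroup $P$ of $G$ satisfies $\pr([P,A],[P,A]^x)>0$ for all $x\in G$, then some open normal subgroup of $[G,A]$ has non-$p$-soluble length at most $1$.
\end{theorem}

In \cite{DGMS}, following the scheme of \cite{DMS}, Theorems \ref{t1}--\ref{t3} are proved by bounding the number of simple factors in semisimple sections, deducing from the Schreier conjecture a bound for the length of the finite quotients, transferring this bound to $G$ by results of Wilson \cite{Wilson}, and inducting on the length. None of these steps is needed if the open subgroup is chosen at the outset, as follows.

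\begin{proposition}\label{key}
Closed subgroups $H,K$ of a profinite group $G$ satisfy $\pr(H,K)>0$ if and only if $[H\cap N,K\cap N]=1$ for some open normal subgroup $N$ of $G$.
\end{proposition}

For $H=K=G$ this is a theorem of L\'evai and Pyber \cite{LP}. For two subgroups, the tool used in \cite{DMS} is the weaker fact that the elements of an open subgroup of $H$ have boundedly many $K$-conjugates.

The saving is largest for Theorem \ref{t5}. Its proof in \cite{DGMS} relies on Neumann's theorem on commuting probability, on theorems of Hall--Higman and Hartley, and on results of \cite{DGMS1,DGMS2}. Ours needs, beyond Section \ref{prelim}, only compactness, a remark on disjoint permutations and the Schreier conjecture. We do not recover the numerical bounds that arise within the proofs in \cite{DGMS}, or their auxiliary Proposition 6.6.

No result of \cite{DGMS} is assumed. As in that paper, the classification of finite simple groups enters through a theorem of Beltr\'an et al.\ \cite{B} and standard facts on automorphisms and orders of simple groups. From now on subgroups are closed, simple groups are finite and nonabelian, and two subgroups $H,K$ are said to \emph{commute} if $[H,K]=1$.

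\section{Preliminaries}\label{prelim}

Let $H,K$ be subgroups of a profinite group $G$. For an open normal subgroup $N$ of $G$ set
\[\pr_N(H,K)=\pr(HN/N,KN/N).\]
This is the measure of the set of pairs $(x,y)\in H\times K$ with $[x,y]\in N$, so $\pr_N(H,K)\ge\pr(H,K)$.

The next lemma amounts to Lemmas 2.1 and 2.4 of \cite{DLMS} taken together, and the count is of the kind used by Gustafson \cite{Gus}. We prove it directly.

\begin{lemma}\label{drop}
Let $M\le N$ be open normal subgroups of $G$ such that $[H\cap N,K\cap N]\not\le M$. Then $\pr_M(H,K)\le\frac34\,\pr_N(H,K)$.
\end{lemma}

\begin{proof}
Factoring out $M$, we may suppose that $G$ is finite and $M=1$. Put $H_0=H\cap N$ and $K_0=K\cap N$. The boxes $aH_0\times bK_0$ partition $H\times K$ into sets of equal size, and a box can contain a commuting pair only if $[a,b]\in N$. The proportion of such boxes is $\pr_N(H,K)$. So it suffices to see that at most $3/4$ of the pairs in any box commute.

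The elements of $aH_0$ centralizing $K_0$ lie in a single coset of the proper subgroup $C_{H_0}(K_0)$ of $H_0$. Hence at least half of the elements $x\in aH_0$ do not centralize $K_0$. For each such $x$, the elements of $bK_0$ commuting with $x$ lie in a single coset of the proper subgroup $C_{K_0}(x)$ of $K_0$. Thus at least a quarter of the pairs do not commute.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $\pr(H,K)>0$. Then the infimum $\delta$ of the numbers $\pr_N(H,K)$ is positive, and we can choose $N$ with $\frac34\pr_N(H,K)<\delta$. By Lemma \ref{drop}, $[H\cap N,K\cap N]$ lies in every open normal subgroup $M$ of $G$ contained in $N$, so it is trivial. Conversely, if $[H\cap N,K\cap N]=1$, then $\pr(H,K)\ge|G:N|^{-2}$.
\end{proof}

Clearly $N$ may be replaced by any smaller open normal subgroup. In particular, when a finite group $A$ acts on $G$, we may take $N$ to be $A$-invariant.

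Sylow subgroups are allowed to be trivial. They remain Sylow subgroups on intersecting with a normal subgroup and on passing to a quotient. We also use two standard facts on coprime action, which follow from \cite[(18.7)]{Asch} by taking inverse limits. If $V\le U$ are $A$-invariant normal subgroups of $G$, then $C_{U/V}(A)=C_U(A)V/V$; and if $T$ is an $A$-invariant Sylow subgroup of $G$, then $T_A$ is a Sylow subgroup of $C_G(A)$.

\section{Simple groups}

We quote \cite[Theorem 2.2]{B}.

\begin{theorem}\label{even}
If an odd prime $p$ divides the order of a simple group $S$, then some $p$-element of $S$ has an even number of conjugates.
\end{theorem}

In particular, a Sylow $2$-subgroup of $S$ cannot commute with a Sylow $p$-subgroup, because every $p$-element would then centralize a Sylow $2$-subgroup. Theorem \ref{t1} requires nothing else from this section.

For coprime automorphisms we use the two ingredients of \cite[Section 3]{DGMS}, order formulae and regular unipotent elements. Restricting to the primes $2,3,5$ shortens the arithmetic, and no small groups have to be inspected separately.

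\begin{lemma}\label{dichotomy}
Let $S$ be a simple group and let $B\le\aut(S)$ have order prime to $|S|$. Let $\ell\in\{2,3,5\}$ divide $|S|$, and let $T$ be a Sylow $\ell$-subgroup of $C_S(B)$. Then $T$ is a Sylow subgroup of $S$, or $C_S(T)$ is an $\ell$-group. In both cases $T\ne1$.
\end{lemma}

\begin{proof}
We may suppose that $e=|B|>1$. By the classification, $S$ is of Lie type, in characteristic $r$ say, and $B$ is conjugate to a cyclic group of field automorphisms (see \cite[Section 2.5]{GLS}). Thus there are a simple algebraic group $X$ of adjoint type and a Steinberg endomorphism $\sigma$ of $X$ such that $S=O^{r'}(X_{\sigma^e})$ and $B$ is generated by the restriction of $\sigma$. The groups of fixed points $X_\sigma$ and $X_{\sigma^e}$ are of the same type, with parameters $q$ and $q^e$ for a power $q$ of $r$, and $C_S(B)=S\cap X_\sigma$.

Suppose that $\ell=r$. The group $X_\sigma$ contains a regular unipotent element $u$ of $X$, and every semisimple element of $C_X(u)$ lies in $Z(X)=1$ \cite[Propositions 5.1.7 and 5.1.5]{Carter}. Being an $r$-element, $u$ belongs to $S$, and after conjugation in $C_S(B)$ it belongs to $T$. So $C_S(T)\le C_S(u)$ is an $r$-group.

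Suppose that $\ell\ne r$. The $r'$-part of $|X_\sigma|$ is a product of terms $q^d\pm1$, together with $(q^{12}-1)/(q^4-1)$ in type ${}^3D_4$, and substituting $q^e$ for $q$ gives the $r'$-part of $|X_{\sigma^e}|$ \cite[Section 2.9]{Carter}. Since $2$ and $\ell$ divide $|S|$, and $\ell-1$ is a power of $2$, the number $e$ is odd and prime to $\ell(\ell-1)$. Hence, for every $k$, the map $z\mapsto z^e$ permutes the units modulo $\ell^k$ and fixes $1$ and $-1$. So $q^{ed}\pm1$ and $q^d\pm1$ have the same $\ell$-part. Therefore $X_\sigma$ contains a Sylow $\ell$-subgroup of $X_{\sigma^e}$, and $S\cap X_\sigma$ contains one of the normal subgroup $S$.
\end{proof}

\begin{corollary}\label{simple}
Let $S$ and $B$ be as in Lemma \ref{dichotomy}, let $p$ be an odd prime dividing $|S|$, and let $T$ be a Sylow $2$-subgroup of $C_S(B)$. Then:
\begin{enumerate}
\item $T$ commutes with no Sylow $p$-subgroup of $S$;
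\item if $p\in\{3,5\}$, then $T$ commutes with no Sylow $p$-subgroup of $C_S(B)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma \ref{dichotomy}, either $C_S(T)$ is a $2$-group or Theorem \ref{even} applies.

(2) Suppose that $T$ commutes with a Sylow $p$-subgroup $R$ of $C_S(B)$. As $T\ne1$, the group $C_S(R)$ has even order. By Lemma \ref{dichotomy}, $R$ is a Sylow subgroup of $S$, contrary to (1).
\end{proof}

\section{Sylow subgroups for different primes}

Theorem \ref{t1} is the case $A=1$ of Theorem \ref{t3}, but it can be proved at once.

\begin{proof}[Proof of Theorem \ref{t1}]
Proposition \ref{key} gives an open normal subgroup $N$ whose Sylow subgroups $L\cap N$ and $P\cap N$ commute. The existence of a commuting pair of Sylow $2$- and $p$-subgroups passes to quotients and normal subgroups, hence to all composition factors of finite continuous images of $N$. By Theorem \ref{even}, the nonabelian ones are $p'$-groups. So $N$ is pro-$p$-soluble.
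\end{proof}

For the rest of the paper, $A$ is a finite group of coprime automorphisms of the profinite group $G$. Let $N$ be an $A$-invariant open normal subgroup of $G$. A \emph{$p$-layer} of $N$ is a section $U/V$, where $V<U\le N$ are $A$-invariant open normal subgroups of $G$, which is a direct product of simple groups of order divisible by $p$. These simple groups are its \emph{factors}, and the semidirect product $GA$ permutes them. For a factor $S$, let $\pi_S\colon U\to S$ be the natural projection.

Suppose that $W\le N$ is an $A$-invariant open normal subgroup of $G$ and that $N/W$ is not $p$-soluble. Then we obtain a $p$-layer by setting
\begin{equation}\label{layer}
V/W=\text{the $p$-soluble radical of }N/W,\qquad U/V=\mathrm{Soc}(N/V).
\end{equation}
Consequently, if $N$ has no $p$-layer, then $N$ is pro-$p$-soluble.

\begin{lemma}\label{fixed}
Let $S$ be a factor of a $p$-layer $U/V$, and let $B$ be its stabilizer in $A$. If $T$ is a Sylow $\ell$-subgroup of $C_G(A)$, then $\pi_S(T\cap U)$ is a Sylow $\ell$-subgroup of $C_S(B)$.
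\end{lemma}

\begin{proof}
Since $T\cap U$ is a Sylow subgroup of $C_U(A)$, which maps onto $C_{U/V}(A)$, it suffices to show that $C_{U/V}(A)$ projects onto $C_S(B)$. The $S$-coordinate of an $A$-fixed element is $B$-fixed. Conversely, if $s\in C_S(B)$, then the product of the elements $s^\al$, with $\al$ running through a right transversal of $B$ in $A$, is $A$-fixed and has $S$-coordinate $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{key}, choose an $A$-invariant open normal subgroup $N$ such that $L_A\cap N$ and $P\cap N$ commute. Suppose that $N$ has a $p$-layer $U/V$, and take a factor $S$ with stabilizer $B$ in $A$. Then $\pi_S(L_A\cap U)$ is a Sylow $2$-subgroup of $C_S(B)$, by Lemma \ref{fixed}, and it commutes with the Sylow $p$-subgroup $\pi_S(P\cap U)$ of $S$. This contradicts Corollary \ref{simple}(1), applied to the group of automorphisms that $B$ induces on $S$. So $N$ is pro-$p$-soluble.
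\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{key}, choose an $A$-invariant open normal subgroup $N$ such that $L_A\cap N$ commutes with both $P_A\cap N$ and $Q_A\cap N$. By Lemma \ref{fixed} and Corollary \ref{simple}(2), $N$ has no $3$-layer and no $5$-layer. So it is pro-$3$-soluble and pro-$5$-soluble. No simple group has order prime to $15$, since the simple $3'$-groups are the Suzuki groups, whose orders are multiples of $5$. Hence $N$ is prosoluble.
\end{proof}

\section{Theorem \ref{t4}}

The two observations in this section also underlie \cite[Section 5]{DGMS}. There the number of factors moved by $A$ is estimated, whereas we choose $N$ so that none is moved.

\begin{lemma}\label{length}
Let $N$ be an $A$-invariant open normal subgroup of $G$. If $A$ normalizes every factor of every $p$-layer of $N$, then $D=N\cap[G,A]$ has non-$p$-soluble length at most $1$.
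\end{lemma}

\begin{proof}
It suffices to consider $DW/W$, where $W\le N$ is an $A$-invariant open normal subgroup of $G$ and $N/W$ is not $p$-soluble. Define $U/V$ by \eqref{layer}. The kernel of the action of $GA$ on the factors of $U/V$ is a closed normal subgroup containing $A$, so it contains $[G,A]$. Moreover $C_{N/V}(U/V)=1$, since $U/V$ is the socle of $N/V$ and has trivial centre. Hence $DU/U$ embeds in the product of the outer automorphism groups of the factors, which is soluble by the Schreier conjecture. Intersecting the series $W\le V\le U\le DU$ with its normal subgroup $DW$ gives the required series for $DW/W$.
\end{proof}

\begin{lemma}\label{moved}
Let $S$ be a factor of a $p$-layer $U/V$, and suppose that $S^\al\ne S$ for some $\al\in A$. If $T$ is an $A$-invariant Sylow $\ell$-subgroup of $G$, then $\pi_S([T,A]\cap U)$ is a Sylow $\ell$-subgroup of $S$.
\end{lemma}

\begin{proof}
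The image of $T\cap U$ in $U/V$ is a Sylow subgroup, so it meets $S$ in a Sylow $\ell$-subgroup $R$ of $S$. Given $s\in R$, choose $t\in T\cap U$ with $tV=s$. Then $t^{-1}t^\al\in[T,A]\cap U$ and $\pi_S(t^{-1}t^\al)=s^{-1}$. Thus the $\ell$-group $\pi_S([T,A]\cap U)$ contains $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Proposition \ref{key}, choose an $A$-invariant open normal subgroup $N$ such that $[L,A]\cap N$ and $[P,A]\cap N$ commute. If $A$ moved a factor $S$ of a $p$-layer of $N$, then Lemma \ref{moved} would give commuting Sylow $2$- and $p$-subgroups of $S$, contrary to Theorem \ref{even}. So Lemma \ref{length} applies to the open normal subgroup $N\cap[G,A]$ of $[G,A]$.
\end{proof}

\section{Theorem \ref{t5}}

We first make Proposition \ref{key} uniform on a coset. The proof is the nested-set argument behind the Baire category theorem, which is also used in \cite[Section 6]{DGMS}.

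\begin{lemma}\label{coset}
Let $H\le G$ satisfy $\pr(H,H^x)>0$ for all $x\in G$. Then there are $a\in G$ and an open normal subgroup $N$ of $G$ such that $H\cap N$ commutes with $H^x\cap N$ for all $x\in aN$.
\end{lemma}

\begin{proof}
Suppose not, and put $a_0=1$ and $N_0=G$. Given $a_i$ and $N_i$, we can choose $a_{i+1}\in a_iN_i$ and then an open normal subgroup $N_{i+1}\le N_i$ of $G$ such that
\[[H\cap N_i,\;H^{a_{i+1}}\cap N_i]\not\le N_{i+1}.\]
The cosets $a_iN_i$ are nested and compact, so they have a common element $x$. The subgroups $H^x$ and $H^{a_{i+1}}$ have the same image modulo $N_{i+1}$, hence also modulo $N_i$. Lemma \ref{drop} therefore gives
\[\pr_{N_{i+1}}(H,H^x)\le\tfrac34\,\pr_{N_i}(H,H^x)\]
for all $i$. So $\pr(H,H^x)=0$, a contradiction.
\end{proof}

We have no control over the element $a$. Coprimality makes this harmless.

\begin{lemma}\label{overlap}
Suppose that $\al\in A$ moves some factor of a $p$-layer $U/V$, and let $a\in G$. Then there is a factor $S$ such that $\al$ moves both $S$ and $S^a$.
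\end{lemma}

\begin{proof}
Let $\Delta$ be the set of factors moved by $\al$, so that $a^{-1}\al a$ moves exactly the factors in $\Delta^a$. Suppose that $\Delta\cap\Delta^a=\emptyset$. Then $\al^{-1}$ and $a^{-1}\al a$ induce disjoint permutations of the same order $m>1$, and $m$ divides $|A|$. Their product also has order $m$. But it is induced by $\al^{-1}a^{-1}\al a\in G$, and $G$ acts on the factors through $G/V$, whose order is prime to $|A|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Put $H=[P,A]$ and take $a$ and $N$ from Lemma \ref{coset}. Shrinking $N$, we may suppose that it is $A$-invariant. By Lemma \ref{length}, it is enough to show that $A$ moves no factor of a $p$-layer $U/V$ of $N$.

Otherwise, Lemma \ref{overlap} gives factors $S$ and $R=S^a$ that are both moved by $A$. By Lemma \ref{moved}, the subgroups
\[P_1=\pi_R(H\cap U)\qquad\text{and}\qquad P_2=\pi_R(H^a\cap U)=\pi_S(H\cap U)^a\]
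of $R$ are nontrivial. For every $u\in U$ we have $au\in aN$, so $H\cap U$ commutes with $H^{au}\cap U=(H^a\cap U)^u$. Applying $\pi_R$, we find that $P_1$ commutes with all conjugates of $P_2$ in $R$. These conjugates generate the simple group $R$. Hence $P_1\le Z(R)=1$, a contradiction.
\end{proof}

\end{document}
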